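# A short proof of Paris's theorem on commensurators of parabolic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(W,S)$ be a Coxeter system and $X\subseteq S$. Let $X^\infty$ be the union of the components of $X$ that generate infinite groups, and let $Y^\infty$ consist of the $t\in S$ with $m_{s,t}=2$ for every $s\in X^\infty$. Paris proved that the commensurator of $W_X$ in $W$ is $W_{Y^\infty}\times W_{X^\infty}$. We give a one-page proof which uses only the first properties of the canonical representation. A shortest counterexample would yield a simple root whose orbit under $W_{X^\infty}$ is both finite and infinite. The description of the normalizer of $W_{X^\infty}$ and Deodhar's infinite index theorem, on which the original proof rests, come out as consequences.

## 1. Introduction

Throughout, $(W,S)$ is a Coxeter system with $S$ finite. We write $m_{s,t}$ for the order of $st$ and $l$ for the length function. The *Coxeter graph* $\Gamma$ has vertex set $S$, with an edge between $s$ and $t$ whenever $m_{s,t}\ge 3$. A subset $X\subseteq S$ spans a subgraph $\Gamma_X$ and generates a *parabolic subgroup* $W_X$. The pair $(W_X,X)$ is again a Coxeter system, with graph $\Gamma_X$, and $W_X\cap S=X$. Background can be found in [Bo] and [Hu].

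Two subgroups of a group $G$ are *commensurable* if their intersection has finite index in each of them. This is an equivalence relation, and conjugation preserves it. The *commensurator* $C_G(H)$ of a subgroup $H$ is the set of $g\in G$ for which $gHg^{-1}$ is commensurable with $H$. It is therefore a subgroup of $G$, it contains the normalizer $N_G(H)$, and it depends only on the commensurability class of $H$.

Motivated by Mackey's irreducibility criterion for induced representations, Paris [Pa] computed $C_W(W_X)$ for every $X$. His proof has two parts. He first identifies the commensurator with a normalizer. For this he uses Solomon's theorem on intersections of parabolic subgroups [So, Lemma 2] and Deodhar's theorem that a proper parabolic subgroup of an infinite irreducible Coxeter group has infinite index [De, Prop. 4.2]. He then computes the normalizer, using the quasi-center and Deodhar's factorization of the elements that carry one set of simple roots to another [De, Prop. 5.5]. The second part is also covered by the general theory of normalizers ([Kr, Ch. 3], [BH]). Nuida [Nu1, §2] gave a short direct treatment of it, which relies on a result from the proof of [De, Prop. 4.2] and does not replace the first part.

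The purpose of this note is to prove Paris's theorem without any of these results. We follow the orbit of one simple root. If $t\notin Y^\infty$, then the orbit of the simple root $e_t$ under $W_{X^\infty}$ is infinite (Proposition 2.4). On the other hand, a shortest counterexample $w$ to the theorem provides such a $t$ for which a subgroup of finite index in $W_{X^\infty}$ keeps $e_t$ among the finitely many positive roots that $w$ makes negative (Proposition 2.5). These two facts are incompatible.

Section 2 contains the statements and Section 3 the proofs.

## 2. Statements

Fix $X\subseteq S$. Let $X^\infty$ be the union of the vertex sets $Z$ of those connected components of $\Gamma_X$ for which $W_Z$ is infinite, and put
$$
X^0=X\setminus X^\infty,\qquad Y^\infty=\{t\in S\ ;\ m_{s,t}=2\ \text{ for all } s\in X^\infty\}.
$$
Then $W_X\simeq W_{X^0}\times W_{X^\infty}$ with $W_{X^0}$ finite. The sets $Y^\infty$ and $X^\infty$ are disjoint, because $m_{s,s}=1$, and no edge of $\Gamma$ joins them. Hence
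$$
W_{Y^\infty\cup X^\infty}=W_{Y^\infty}\cdot W_{X^\infty}\simeq W_{Y^\infty}\times W_{X^\infty}.
$$

**Theorem 2.1** (Paris [Pa]). *For every $X\subseteq S$,*
$$
C_W(W_X)=N_W(W_{X^\infty})=W_{Y^\infty\cup X^\infty}\simeq W_{Y^\infty}\times W_{X^\infty}.
$$

**Corollary 2.2** (Paris [Pa]). *The group $C_W(W_X)$ is parabolic. It equals $W_X$ exactly when $X^0=Y^\infty$.*

**Corollary 2.3** (Deodhar [De]). *If $W$ is infinite, $\Gamma$ is connected, and $W_X$ has finite index in $W$, then $X=S$.*

The theorem will follow from two propositions about the *canonical representation*. This is the action of $W$ on the real vector space $V$ with basis $\{e_s\ ;\ s\in S\}$ given by
$$
s(x)=x-2B(x,e_s)\,e_s .
$$
Here $B$ is the symmetric bilinear form with $B(e_s,e_t)=-\cos(\pi/m_{s,t})$, read as $-1$ when $m_{s,t}=\infty$. Note that $B(e_s,e_t)=0$ only when $m_{s,t}=2$.

**Proposition 2.4.** *If $t\in S\setminus Y^\infty$, then the orbit of $e_t$ under $W_{X^\infty}$ is infinite.*

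**Proposition 2.5.** *Let $Z\subseteq S$, $t\in S\setminus Z$ and $w\in W$. Assume that $l(wt)<l(w)$, and that $l(sw)>l(w)$ for all $s\in Z$. Then the orbit of $e_t$ under $W_Z\cap w^{-1}W_Zw$ has at most $l(w)$ elements.*

The proof of Proposition 2.4 adapts the classical argument on invariant subspaces of the canonical representation ([Bo, Ch. V, §4, no. 7], [Hu, §6.3]). The case where $X=S$ and $\Gamma$ is connected appears in [Nu2, §2.2], where it is derived from Deodhar's work. In Proposition 2.5 we read the sign of a root from a coordinate that a parabolic subgroup cannot change. This device is standard. Its closest use known to us is [Nu1, Lemma 2.9], where it also serves to place a set of roots inside an inversion set.

## 3. Proofs

A *root* is a vector $w(e_s)$ with $w\in W$ and $s\in S$. It is *positive* if all its coordinates in the basis $\{e_s\}$ are $\ge0$, and *negative* if they are all $\le 0$. For $Z\subseteq S$, let $V_Z$ be the span of $\{e_s\ ;\ s\in Z\}$. We need the following textbook facts.

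**Lemma 3.1** ([Hu, §§5.4–5.6]). *Let $w\in W$, $s\in S$ and $Z\subseteq S$.*

*(i) The root $w(e_s)$ is positive if $l(ws)>l(w)$, and negative if $l(ws)<l(w)$. In particular, every root is positive or negative.*

*(ii) Exactly $l(w)$ positive roots are sent by $w$ to negative roots.*

*(iii) The action of $W_Z$ on $V_Z$, which is the canonical representation of $(W_Z,Z)$, is faithful.*

*Proof of Proposition 2.4.* Let $\Omega$ be the orbit and $U$ its linear span. The subspace $U$ contains $e_t$ and is stable under $W_{X^\infty}$. If $e_r\in U$ for some $r\in S$, and if $s\in X^\infty$ satisfies $m_{r,s}\neq2$, then
$$
e_s=\frac{e_r-s(e_r)}{2B(e_r,e_s)}\in U. \tag{1}
$$

Since $t\notin Y^\infty$, some $s\in X^\infty$ has $m_{t,s}\ne2$, and (1) gives $e_s\in U$. Let $Z\subseteq X^\infty$ be the vertex set of the component of $\Gamma_X$ containing $s$. Applying (1) along the edges of this component, we get $V_Z\subseteq U$.

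An element of $W_Z$ that fixes $\Omega$ pointwise therefore fixes $V_Z$ pointwise, so it is trivial by Lemma 3.1(iii). Thus the infinite group $W_Z$ permutes $\Omega$ faithfully, and $\Omega$ is infinite. $\square$

*Proof of Proposition 2.5.* The formula for $s(x)$ shows that elements of $W_Z$ do not change the $e_r$-coordinate of any vector when $r\notin Z$.

By Lemma 3.1(i), the root $\beta=w(e_t)$ is negative, and $w^{-1}(e_s)$ is positive for every $s\in Z$. If $\beta$ lay in $V_Z$, then $e_t=w^{-1}(\beta)$ would be a combination of positive roots with coefficients $\le0$, which is impossible. So there is an $r\notin Z$ such that the $e_r$-coordinate of $\beta$ is strictly negative.

Let $h\in W_Z\cap w^{-1}W_Zw$. Since $h\in W_Z$ and $t\notin Z$, the root $h(e_t)$ has $e_t$-coordinate $1$, so it is positive. Since $whw^{-1}\in W_Z$, the root
$$
w(h(e_t))=(whw^{-1})(\beta)
$$
has the same $e_r$-coordinate as $\beta$, so it is negative. The orbit thus consists of positive roots that $w$ makes negative, and Lemma 3.1(ii) gives the bound. $\square$

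*Proof of Theorem 2.1.* Put $P=W_{Y^\infty\cup X^\infty}$ and $C=C_W(W_X)$. The group $P$ normalizes $W_{X^\infty}$, and $W_{X^\infty}$ has finite index in $W_X$. Hence
$$
P\subseteq N_W(W_{X^\infty})\subseteq C_W(W_{X^\infty})=C.
$$

Suppose that $C\ne P$, and take $w\in C\setminus P$ of minimal length. For $s\in Y^\infty\cup X^\infty$, both $sw$ and $ws$ lie in $C\setminus P$, so both are longer than $w$. Since $w\neq1$, there is a $t\in S$ with $l(wt)<l(w)$, and necessarily $t\notin Y^\infty\cup X^\infty$.

By Proposition 2.5 with $Z=X^\infty$, the orbit of $e_t$ under
$$
H=W_{X^\infty}\cap w^{-1}W_{X^\infty}w
$$
is finite. Since $w^{-1}\in C_W(W_{X^\infty})$, the group $H$ has finite index in $W_{X^\infty}$. So the orbit of $e_t$ under $W_{X^\infty}$ is a finite union of translates of a finite set. This contradicts Proposition 2.4. Therefore $C=P$. $\square$

*Proof of Corollary 2.2.* By the theorem, $C_W(W_X)$ is the parabolic subgroup $W_{Y^\infty\cup X^\infty}$. It equals $W_X$ if and only if $Y^\infty\cup X^\infty=X$, that is, $Y^\infty=X^0$. $\square$

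*Proof of Corollary 2.3.* The group $W_X$ is infinite, so $X^\infty\ne\emptyset$. Its commensurator is $W$, so $S=Y^\infty\cup X^\infty$ by the theorem. No edge joins $Y^\infty$ to $X^\infty$, and $\Gamma$ is connected. Hence $Y^\infty=\emptyset$ and $X=S$. $\square$
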